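# Sharp eigenvalue spacing for one-dimensional Schrödinger operators with singular or rough potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hillairet and Marzuola proved a lower bound for the eigenvalue spacing of $-h^2\partial_x^2+x^\gamma W(x)$ on the half-line, for smooth $W$. We replace it by an asymptotic formula for every gap, uniform from the ground state up to a fixed positive energy, with relative error $O(h^{2/(\gamma+2)})$ or better. We also prove matching upper and lower bounds, for all $h$, under only the one-sided condition $xV'\ge\alpha V$. Discontinuous potentials are allowed, and the constants depend only on $\alpha$. In particular Lipschitz continuity of $W$ suffices, and we show that no weaker modulus of continuity does.

## 1. Introduction

Let $I=\mathbb R$ or $I=[0,\infty)$, and let $V\ge0$ be measurable and locally bounded on $I$. Let
$$P_h=-h^2\partial_x^2+V,$$
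with a Dirichlet or Neumann condition at $0$ if $I=[0,\infty)$. Denote its min–max values by $E_1\le E_2\le\cdots$, and put
$$\Delta_n=E_{n+1}-E_n,\qquad \bar E_n=\tfrac12(E_n+E_{n+1}),$$
$$L(E)=|\{V\le E\}|,\qquad T(E)=\int_{\{V<E\}}\frac{dx}{\sqrt{E-V}}.$$
Thus $T(E)$ is the classical period. Let $d_h(E)$ be the distance from an eigenvalue $E$ to the rest of the spectrum. We write $A\lesssim B$ for $A\le CB$, and $A\asymp B$ for $A\lesssim B\lesssim A$.

### Known results

Hillairet and Marzuola [HM1] take $V=x^\gamma W$ on $[0,\infty)$, with $\gamma>0$, $W$ smooth and positive, and $\liminf_{x\to\infty}V>0$. They find $M,h_0,\mathbf c>0$ such that
$$d_h(E)\ge \mathbf c\,hE^{\frac12-\frac1\gamma}\qquad\text{for }h\le h_0,\ E\in\operatorname{spec}P_h\cap[0,M].\tag{1}$$
The strongest related results I know are the following.

- Dall'Ara and Martini [DM] obtain universal gap estimates, of order $E_n/n$, on the line. Their potentials are $C^1$ off the origin and satisfy $V(-x)\asymp V(x)\asymp xV'(x)$.
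- Hillairet and Marzuola [HM2] obtain Bohr–Sommerfeld rules to all orders for $x^\gamma W$, with $W$ smooth and $\gamma$ irrational. The energy is confined to a compact subset of $(0,\infty)$. For smooth potentials in this regime, see [Y].
- For fixed $n$ and $h\to0$, the rescaled eigenvalues converge to those of $-\partial_x^2+W(0)x^\gamma$; see [FS, HM1].
- For smooth nondegenerate wells on the line, asymptotics in the intermediate regime are given by Sjöstrand [S] and by Kristiansen and Szmolyan [KS].

### New results

Let $\alpha>0$ and $\Lambda\in(0,\infty]$. We say that $V$ satisfies $(H_{\alpha,\Lambda})$ if $V(x)\to V(0)=0$ as $x\to0$, $V$ does not vanish identically on any half-line in $I$, and
$$V(tx)\ge\min\{t^\alpha V(x),\Lambda\}\qquad(x\in I,\ t\ge1).$$
This is the integrated form of $xV'\ge\alpha V$, imposed only below the level $\Lambda$. It implies that the spectrum below $\Lambda$ consists of simple positive eigenvalues.

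**Theorem 1.** *Assume $(H_{\alpha,\Lambda})$. There is $c_\alpha>0$ such that, for all $h>0$ and $n\ge1$ with $E_n\le c_\alpha\Lambda$, we have $E_{n+1}\le\Lambda/3$ and*
$$\Delta_n\asymp\frac{h\sqrt{E_n}}{L(E_n)}\asymp\frac{E_n}{n}.$$
*All constants depend only on $\alpha$.*

Compared with [DM], this drops continuity, the upper bound on $V'$, and the comparability of the two sides. It covers $e^{-1/|x|}$, the asymmetric wells $x_-^{\gamma_1}+x_+^{\gamma_2}$, and $x^\gamma W$ for every positive nondecreasing $W$. Taking $\alpha=1$, it gives
$$E_{n+1}-E_n\asymp (E_n-\min V)/n$$
with absolute constants for **every** convex confining potential on $\mathbb R$.

For the second theorem, let $e_1<e_2<\cdots$ be the eigenvalues of $-\partial_x^2+x^\gamma$ on $[0,\infty)$, with the same boundary condition as $P_h$. Put $\beta=\min(\gamma,1)$, $\bar e_n=\frac12(e_n+e_{n+1})$, and
$$\rho_n=\frac{e_{n+1}-e_n}{2\pi}\;\bar e_n^{\,\frac1\gamma-\frac12}\int_0^1\frac{dz}{\sqrt{1-z^\gamma}}.$$
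These numbers depend on neither $h$ nor $W$. Dividing $P_h$ by $W(0)$, we may assume $W(0)=1$.

**Theorem 2.** *Let $V=x^\gamma W$ on $[0,\infty)$, with $\gamma>0$, $W$ Lipschitz near $0$, $W(0)=1$, and $\inf_{x\ge r}V>0$ for every $r>0$. There is $M>0$ such that the following hold uniformly over all $h>0$ and $n\ge1$ with $E_n\le M$.*

*(a) We have $E_n\asymp(nh)^{2\gamma/(\gamma+2)}$, $\ d_h(E_n)\asymp hE_n^{1/2-1/\gamma}$, and*
$$\Delta_n=h^{\frac{2\gamma}{\gamma+2}}(e_{n+1}-e_n)\left(1+O(E_n^{1/\gamma})\right).$$

*(b) If $W$ is smooth near $0$, then*
$$\Delta_n=\rho_n\,\frac{2\pi h}{T(\bar E_n)}\left(1+O\!\left(\frac{E_n^{1/\gamma}}{n^{1+\beta}}\right)\right),\qquad \rho_n=1+O(n^{-1-\beta}).$$

Both parts apply under the hypotheses of [HM1], for every $\gamma>0$. The relative error in (b) is $O(h^{2/(\gamma+2)})$ uniformly in $n$, and is $O(h^{1+\beta})$ at fixed energy.

Part (a) and estimate (9) below also identify the best constant in (1). It is
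$$\left(1+O(M^{1/\gamma})\right)\ \inf_n\Big(e_n^{\frac1\gamma-\frac12}\min_{k\ne n}|e_k-e_n|\Big).$$

The last theorem concerns sharpness.

**Theorem 3.** *Let $I=[0,\infty)$.*

*(a) Let $\gamma>0$, and let $\varpi$ be a concave modulus of continuity with $\varpi(t)/t\to\infty$ as $t\to0$. There is $W>0$ with $|W(x)-W(y)|\lesssim\varpi(|x-y|)$ such that $x^\gamma W$ is nondecreasing and (1) fails for all $M,h_0,\mathbf c$.*

*(b) Let $g$ be an increasing homeomorphism of $[0,\infty)$ with $g(t)=o(t)$ as $t\to0$. Let $V=0$ on $[0,1)$ and $V(x)=1+g(x-1)$ for $x\ge1$. Along a sequence $h\to0$ there are indices $n$ with $E_n\to1$ and $\Delta_n=o(h)$.*

*(c) Both error terms for $\Delta_n$ in Theorem 2 are attained by $V=x+x^2$ with the Dirichlet condition.*

In (b), the choice $g(t)=t$ would satisfy $(H_{1,\infty})$. For $g(t)=t/\log(e+1/t)$ the conclusion of Theorem 1 already fails, although $T(E)$ stays bounded near $E=1$.

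### Sources of the ideas

The reduction of gap bounds to the winding of Cauchy data, and the energy-dependent scaling, follow [HM1]. The monotone energies in Section 2 are the classical Sonin functions.

Theorem 2 combines an off-diagonal hypervirial identity with the Krein–Adler fact that the Wronskian of two consecutive eigenfunctions has one sign (see [GG]). Sign arguments of this kind occur in the literature on level spacings [GM].

We use without proof only standard facts: min–max and bracketing, Sturm oscillation theory, the existence and smooth dependence on $E$ of the solution that is $L^2$ at infinity, and the leading-order Weyl law.

## 2. Proof of Theorem 1

All solutions are real. Write $|y|_h=|y|+h|y'|$. On an interval $J$ of length $\ell$ we have the rescaled Sobolev inequality
$$\sup_J\,(y^2+\ell^2y'^2)\lesssim\ell^{-1}\int_J(y^2+\ell^4y''^2).\tag{2}$$

**Lemma 4.** *(i) Suppose $V-E\ge\kappa^2$ on $(b,\infty)$, with $\kappa\ge0$. A nonzero $L^2$ solution of $-h^2u''+Vu=Eu$ has no zero in $[b,\infty)$, and $-hu'/u\ge\kappa$ there.*

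*(ii) Let $Q\asymp1$ be nonincreasing on $[0,a)$, and let $h^2y''+Qy=g$. For $x<a$,*
$$|y|_h(x)\lesssim|y|_h(0)+h^{-1}\int_0^x|g|.$$
*If $g=0$, then also $\int_0^xy^2\gtrsim\min(x,x^3/h^2)\,|y|_h(0)^2$.*

*Proof.* (i) The function $u^2$ is convex and integrable, hence nonincreasing. A zero would therefore force $u\equiv0$. Take $u>0$. Then $u$ is convex, so $u,u'\to0$. The function $w=hu'+\kappa u$ satisfies $hw'\ge\kappa w$. Thus $e^{-\kappa x/h}w$ is nondecreasing with limit $0$, and $w\le0$.

(ii) Let $F=h^2y'^2+Qy^2$. As Stieltjes measures,
$$dF=2gy'\,dx+y^2\,dQ\le2h^{-1}|g|\sqrt F\,dx,$$
which gives the first bound.

If $g=0$, then $d(F/Q)=h^2y'^2\,d(1/Q)\ge0$, so $|y|_h\gtrsim|y|_h(0)$. By (2), every interval $J$ of length $\ell\le h$ satisfies $\int_Jy^2\gtrsim\ell^3h^{-2}|y|_h(0)^2$. Take $\ell=\min(x,h)$ and sum over disjoint intervals. ∎

For the rest of this section assume $(H_{\alpha,\Lambda})$. Constants depend only on $\alpha$. The function $\min(V,\Lambda)$ is nondecreasing on $[0,\infty)$. For $0<E<\Lambda$ put
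$$X(E)=\sup\{x\ge0:V(x)\le E\}\in(0,\infty).$$
The hypothesis gives
$$X(E)\le X(E')\le(E'/E)^{1/\alpha}X(E)\qquad(E\le E'<\Lambda),\tag{3}$$
and the same holds for $L$.

**Lemma 5.** *Let $0<E\le\Lambda/3$. Let $u\in L^2(0,\infty)$ solve $-h^2u''+Vu=Eu$, with $h^2u'(0)^2+Eu(0)^2=E$. Then, with $X=X(E)$,*
$$\min(X,\,EX^3/h^2)\lesssim\int_0^\infty u^2\lesssim X+h/\sqrt E.$$

*Proof.* Rescale so that $E=h=1$; then $\Lambda\ge3$. Put $a=X(1/2)$ and $b=X(2)$. By (3), $a\asymp X\asymp b$. The lower bound is Lemma 4(ii) on $[0,a)$.

Let $U$ be the right-continuous version of $\min(V,2)$. Then $U=V$ a.e. on $(0,b)$, and $U(b)=2$. On $[0,b]$, the function $F=u'^2+(1-U)u^2$ satisfies $dF=-u^2\,dU$ and $F(0)=1$. Lemma 4(i) gives $F(b)\ge0$. Hence
$$F\le1,\qquad\int_{(0,b]}u^2\,dU\le1.\tag{4}$$
We estimate the mass in three regions.

- On $[0,a)$ we have $1-U\ge\frac12$, so $u^2\le2$.
- On $(a,b)$ the function $U/x^\alpha$ is nondecreasing and $U\ge\frac12$. So $dU\ge\frac{\alpha}{2b}\,dx$, and (4) gives $\int_a^bu^2\le2b/\alpha$.
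- By Lemma 4(i), $u^2$ is nonincreasing on $[X,\infty)$. Since $dU([X,b])\ge1$, (4) gives $u(b)^2\le1$. Lemma 4(i) with $\kappa=1$ then gives $\int_b^\infty u^2\le\frac12$.

Altogether $\int_0^\infty u^2\le2a+2b/\alpha+\frac12$. ∎

**Counting.** Suppose $E_n\le\Lambda/3$. For $0<E<\Lambda$, Dirichlet bracketing on the interval $\{V\le E\}$ gives
$$E_k\le E+\big(\pi hk/L(E)\big)^2.\tag{5}$$
Taking $E=E_n/2$ and $k=n$, and using (3), gives $\sqrt{E_n}\,L(E_n)\lesssim hn$.

Let $J=\{V\le2E_n\}$. Neumann bracketing gives $\sqrt{E_n}\,|J|\ge\pi h(n-1)$. The normalized $n$-th eigenfunction $u$ satisfies $\int_Ju^2\ge\frac12$ and $\sup u^2\le2\|u'\|\le2\sqrt{E_n}/h$. So also $\sqrt{E_n}\,|J|\ge h/4$. By (3),
$$\sqrt{E_n}\,L(E_n)\asymp hn.\tag{6}$$
Now (5) with $E=E_n$ and $k=n+1$ gives $E_{n+1}\lesssim E_n$. Hence $E_{n+1}\le\Lambda/3$ if $c_\alpha$ is small enough.

**Winding.** For $E\in[E_n,E_{n+1}]$, let $u_\pm$ be the solutions that are $L^2$ at $\pm\infty$, normalized as in Lemma 5 and depending smoothly on $E$. On the half-line omit $u_-$. Define smooth angles by
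$$\sqrt{E_n}\,u_\pm(0)=r_\pm\sin\theta_\pm,\qquad\mp hu_\pm'(0)=r_\pm\cos\theta_\pm.$$
Then $r_\pm^2\asymp E_n$. Differentiating the equation in $E$ and applying Green's formula gives
$$\partial_E\theta_\pm=\frac{\sqrt{E_n}}{h\,r_\pm^2}\int_{\pm x>0}u_\pm^2.$$

Let $\Theta$ be the sum of the angles. The eigenvalues are exactly the energies at which $\Theta\in\pi\mathbb Z$, or $\Theta\in\frac\pi2+\pi\mathbb Z$ in the Neumann case. So $\Theta$ increases by $\pi$ on $[E_n,E_{n+1}]$.

By (3) and (6), $L(E)\asymp L(E_n)\gtrsim h/\sqrt E$. Apply the upper bound of Lemma 5 on each side, and the lower bound on the side where $\{V\le E\}$ is longer. This gives
$$\partial_E\Theta\asymp \frac{L(E_n)}{h\sqrt{E_n}}.$$
Integrating over $[E_n,E_{n+1}]$ and using (6) proves Theorem 1. ∎

## 3. Proof of Theorem 2

Constants may now depend on $V$, but not on $h$ or $n$. Unmarked integrals and $L^2$ norms are over $(0,\infty)$.

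### 3.1. Rescaling

Choose $x_0>0$ so that on $[0,x_0]$ the function $W$ is Lipschitz (smooth in case (b)), $\frac12\le W\le2$, and $xV'\ge\frac\gamma2V$ a.e. Then $(H_{\gamma/2,\Lambda})$ holds with $\Lambda=\inf_{x\ge x_0}V$, and $L(E)\asymp E^{1/\gamma}$ for $E<\Lambda$.

Theorem 1 now gives the first two claims of (a). Applied to $x^\gamma$, it gives $e_n\asymp n^{2\gamma/(\gamma+2)}$ and $e_{n+1}-e_n\asymp e_n/n$. Set
$$\varepsilon=h^{\frac2{\gamma+2}}\bar e_n^{\,1/\gamma}\asymp E_n^{1/\gamma},\qquad\hbar=\bar e_n^{\,-\frac12-\frac1\gamma}\asymp\frac1n.$$
We can make $\varepsilon$ as small as we wish by decreasing $M$. The parameter $\hbar$ is bounded but need not be small.

The substitution $x=\varepsilon z$ turns $\varepsilon^{-\gamma}P_h$ into
$$H=-\hbar^2\partial_z^2+V_\varepsilon,\qquad V_\varepsilon(z)=z^\gamma W(\varepsilon z).$$
We compare $H$ with $H_0=-\hbar^2\partial_z^2+z^\gamma$. Their eigenvalues are $\lambda_k=\varepsilon^{-\gamma}E_k$ and $\lambda_k^0=e_k/\bar e_n$. Define $\lambda,\omega,\omega_0$ by
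$$\lambda_n,\ \lambda_{n+1}=\lambda\mp\tfrac12\hbar\omega,\qquad\lambda^0_n,\ \lambda^0_{n+1}=1\mp\tfrac12\hbar\omega_0.$$
By Theorem 1, $\omega\asymp\omega_0\asymp1$, and these four eigenvalues lie in a fixed interval $[1/B,B]$.

Fix $z_0\in(0,\frac12]$ and $R\ge2$ so that, for all small $\varepsilon$, both potentials are at most $1/(2B)$ on $[0,z_0]$ and at least $B+1$ on $[R-1,\infty)$. We also require $\varepsilon(R+2)\le x_0$.

### 3.2. Comparison with the model

Let $(A,A')$ be $(H,H_0)$ or $(H_0,H)$. Let $\phi$ be a normalized eigenfunction of $A$ with eigenvalue at most $B$. By Lemma 4(i), $\phi^2$ is nonincreasing on $[R-1,\infty)$, so $|\phi(R)|\le1$. The same lemma then gives
$$|\phi(z)|\le e^{-(z-R)/\hbar}\qquad(z\ge R).\tag{7}$$

Let $w$ be a unit vector in the span of the first $k\le n+1$ eigenfunctions of $A$. Then $w^2\le ke^{-2(z-R)/\hbar}$ for $z\ge R$. Since $k\hbar\lesssim1$, we get $\|(1+z)^{\gamma+1}w\|\lesssim1$. Also $\|Aw\|+\|\hbar w'\|\lesssim1$.

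Let $\chi(z)=\chi_1(\varepsilon z)$, where $\chi_1$ is a smooth cutoff equal to $1$ near $0$ and supported in $[0,x_0)$. Then
$$|1-\chi|\lesssim\varepsilon z,\qquad|\chi'|+|\chi''|\lesssim\varepsilon,\qquad|\chi\,(V_\varepsilon-z^\gamma)|\lesssim\varepsilon z^{\gamma+1}.$$
It follows that
$$\|(1-\chi)w\|+\|A'(\chi w)-\chi Aw\|\lesssim\varepsilon.\tag{8}$$
So the Rayleigh quotient of $\chi w$ for $A'$ is $\langle Aw,w\rangle+O(\varepsilon)$. Min–max, applied in both directions, gives
$$|\lambda_k-\lambda_k^0|\lesssim\varepsilon\qquad(k\le n+1).\tag{9}$$
Put $Q=\lambda-V_\varepsilon$ and $Q_0=1-z^\gamma$. By (9) and the Lipschitz bound on $W$,
$$|Q-Q_0|+|Q'-Q_0'|\lesssim\varepsilon\qquad\text{a.e. on }[0,R+2].\tag{10}$$

Let $u,v$ be the $n$-th and $(n+1)$-st eigenfunctions of $H$, and let $u_0,v_0$ be those of $H_0$. Normalize all four by their Cauchy data: $(y(0),\hbar y'(0))=(0,1)$ in the Dirichlet case and $(1,0)$ in the Neumann case. Their $L^2$ norms are $\asymp1$ by Lemma 5. Lemma 4(ii) and (9) give
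$$|u|_\hbar+|u_0|_\hbar\lesssim1,\qquad|u-u_0|_\hbar\lesssim\varepsilon z/\hbar\qquad\text{on }[0,z_0].\tag{11}$$

By (8) and (9), $\|(H_0-\lambda_n^0)\chi u\|\lesssim\varepsilon$. The rest of the spectrum of $H_0$ is at distance $\gtrsim\hbar$ from $\lambda_n^0$. Hence $\|u-cu_0\|\lesssim\varepsilon/\hbar$ for some $c\in\mathbb R$. Restrict this to $[0,z_0]$, where $u_0$ has norm $\gtrsim1$ by Lemma 4(ii). Then (11) gives $|c-1|\lesssim\varepsilon/\hbar$, and therefore
$$\|u-u_0\|\lesssim\varepsilon/\hbar.$$
The same estimates hold for $v$ and $v_0$.

Set
$$p=uv,\qquad p_0=u_0v_0,\qquad q=p-p_0=(u-u_0)v+u_0(v-v_0).$$
For either boundary condition, $p'(0)=p_0'(0)=0$. The equations give $\hbar^2p''=2\hbar^2u'v'-2Qp$, and likewise for $p_0$. Combining the preceding estimates with (7), we obtain
$$|p|+\hbar|p'|\lesssim1\ \text{ on }[0,z_0],\qquad\int|p|\lesssim1,\qquad\int_{R+1}^\infty|p|\lesssim\hbar^2,\tag{12}$$
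and the same for $p_0$. For the difference we obtain
$$|q|+\hbar|q'|+\hbar^2|q''|\lesssim\varepsilon\Big(1+\frac z\hbar\Big)\ \text{ on }[0,z_0],\qquad\int|q|\lesssim\frac\varepsilon\hbar,\qquad\int_{R+1}^\infty|q|\lesssim\varepsilon\hbar^2.\tag{13}$$

### 3.3. An exact identity and a sign

Put $\Phi(z)=\int_0^zp$. By orthogonality, $\Phi(\infty)=0$. Put
$$\mathcal L=4Q\partial_z^2+2Q'\partial_z,$$
and define $\mathcal L_0$ in the same way from $Q_0$. The next two lemmas also hold for $p_0$, with $(\mathcal L,\omega,\lambda)$ replaced by $(\mathcal L_0,\omega_0,1)$.

**Lemma 6.** *Let $f\in C^1[0,\infty)$, with $f'$ absolutely continuous and zero on $[R+2,\infty)$. Then*
$$\int p\,(\mathcal L+\omega^2)f=-\hbar^2\int p''f''-\big(\hbar^2p''(0)+4\lambda p(0)\big)f'(0).$$

*Proof.* The equations for $u$ and $v$ give
$$\hbar(u'v-uv')=\omega\Phi,\qquad(\hbar^2u'v')'=-Qp'-\tfrac12\omega^2\Phi.$$
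Differentiating $\hbar^2p''=2\hbar^2u'v'-2Qp$ therefore gives
$$\hbar^2p'''+4Qp'+2Q'p+\omega^2\Phi=0\qquad\text{a.e. on }(0,R+2).$$
Both $Q$ and $p''$ are absolutely continuous on $[0,R+2]$. Multiply by $f'$, integrate the first two terms by parts once, and use $\int\Phi f'=-\int pf$. ∎

**Lemma 7.** *We have $\Phi\ge0$ everywhere, and $\Phi(z)\gtrsim z^3$ on a fixed interval $[0,c_1]$.*

*Proof.* Both $u$ and $v$ are positive just to the right of $0$. By Sturm's theorems, the positive zeros $\xi_j$ of $u$ and $\xi_j'$ of $v$ satisfy
$$\xi'_1<\xi_1<\xi_2'<\dots<\xi_{n-1}<\xi'_n.$$
At $\xi_j$, both $u'$ and $v$ have sign $(-1)^j$. At $\xi_j'$, both $v'$ and $-u$ have sign $(-1)^j$. So $\Phi=\hbar\omega^{-1}(u'v-uv')$ is positive at each of its critical points in $(0,\infty)$. Since $\Phi(0)=\Phi(\infty)=0$, it follows that $\Phi\ge0$.

The function $y=v-u$ has zero Cauchy data and solves $\hbar^2y''+(\lambda_{n+1}-V_\varepsilon)y=-\hbar\omega u$. Lemma 4(ii) and Cauchy–Schwarz give $\|y\|_{L^2(0,z)}\lesssim z\|u\|_{L^2(0,z)}$ for $z\le z_0$. For small $z$ we conclude that $\Phi(z)\ge\frac12\int_0^zu^2$. This is $\gtrsim z^3$ by Lemma 4(ii). ∎

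### 3.4. The test function

We apply Lemma 6 to the cosine of the classical angle variable.

Let $\sigma=(l,s)$ range over a small fixed rectangle $[1-\delta,1+\delta]\times[0,\delta]$, and put
$$Q_\sigma(z)=l-z^\gamma W(sz),\qquad\mathcal L_\sigma=4Q_\sigma\partial_z^2+2Q_\sigma'\partial_z\qquad(0\le z\le R+2).$$
The subscript $0$ refers to $\sigma_0=(1,0)$. In case (a) only $\sigma_0$ is used, and statements about other $\sigma$ or about $\partial_\sigma$ should be ignored.

The function $Q_\sigma$ has a single zero $\zeta$, which is close to $1$. We can write $Q_\sigma=(\zeta-z)\varphi(z)$, where $\varphi>0$ is smooth in $(z,\sigma)$ for $z>0$. Define
$$S(z)=(\zeta-z)\left(\int_0^1\varphi\big(\zeta-r^2(\zeta-z)\big)^{-1/2}dr\right)^2=\operatorname{sgn}(\zeta-z)\left(\int_z^\zeta\frac{dy}{2\sqrt{|Q_\sigma(y)|}}\right)^2.$$
For $z>0$, the function $S$ is smooth in $(z,\sigma)$, with $S'<0$ and $Q_\sigma S'^2=S$. Hence, in the coordinate $S$,
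$$\mathcal L_\sigma=4S\partial_S^2+2\partial_S.\tag{14}$$

Put
$$\Omega_\sigma=\frac{\pi}{\sqrt{S(0)}}=2\pi\Big/\int_0^\zeta Q_\sigma^{-1/2}.$$
The function $\cos(\Omega_\sigma\sqrt S)$ is entire in $S$ and increasing in $z$. By (14) it is annihilated by $\mathcal L_\sigma+\Omega_\sigma^2$.

Fix a smooth $\eta$ with $0\le\eta\le1$, equal to $1$ on $[0,R+1]$ and supported in $[0,R+2)$. The *truncation* of a function $g$ on $[0,R+2]$ is the function $g(0)+\int_0^z\eta g'$ on $[0,\infty)$. Let $f_\sigma$ be the truncation of $\cos(\Omega_\sigma\sqrt S)$, and let
$$r_\sigma=(\mathcal L_\sigma+\Omega_\sigma^2)f_\sigma.$$
Then $f_\sigma'\ge0$, and $r_\sigma$ vanishes on $[0,R+1]$.

For $z\le\frac12$ we have $\int_0^z(2\sqrt{Q_\sigma})^{-1}=zG(z,z^\gamma,\sigma)$, where
$$G(z,w,\sigma)=\frac12\int_0^1\big(l-r^\gamma w\,W(srz)\big)^{-1/2}dr$$
is smooth and positive for $0\le z\le\frac12$, $0\le w\le2^{-\gamma}$. In particular $\Omega_\sigma$ is smooth in $\sigma$, and $r_\sigma$ and $\partial_\sigma r_\sigma$ are uniformly bounded.

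On the same interval,
$$f_\sigma=-\cos(\Omega_\sigma zG)=-1+z^2G_1(z,z^\gamma,\sigma),$$
with $G_1$ smooth and $G_1(0,0,\sigma)>0$. Thus $f_\sigma'(0)=0$, $f_\sigma'\gtrsim z$ near $0$, and $f_\sigma''$ is a smooth function of $(z,z^\gamma,\sigma)$. Consequently, for $g=f_\sigma$ or $g=\partial_\sigma f_\sigma$, and each fixed $k\ge1$,
$$|g|+|g'|+|g''|\lesssim1,\qquad|g^{(2+k)}|\lesssim\begin{cases}1+z^{\gamma-k},&\gamma\ne1,\\ 1,&\gamma=1.\end{cases}\tag{15}$$

We measure singular functions in a weighted norm. Fix $0<\mu\le\beta$, with $\mu\le|\gamma-1|$ if $\gamma\ne1$. Put
$$m(z)=z^{\mu-1}+\hbar^\mu(z+\hbar)^{-1-\mu},$$
$$\|a\|_*=\max_{0\le j\le4}\ \sup_{0<z\le R+2}\frac{z^j|a^{(j)}(z)|}{m(z)}+\sup_{z\ge R+1}|a(z)|.$$
The weight $m$ is decreasing, with $\int_0^{R+2}m\lesssim1$ and $m(z_0)\lesssim1$. So (12) gives $|\int pa|\lesssim\|a\|_*$.

Let $z_1=\min(\hbar,z_0)\asymp\hbar$. Let $\psi(z)=\psi_1(z/z_1)$, where $\psi_1$ is a smooth cutoff equal to $1$ on $[0,\frac12]$ and supported in $[0,1)$. Put
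$$a_\sigma=\hbar^{1-\beta}\big((1-\psi)f_\sigma'''\big)'.$$
We claim that
$$\int|\psi f_\sigma'''|\lesssim\hbar^\beta,\qquad\|f_\sigma\|_*+\|a_\sigma\|_*\lesssim1,\tag{16}$$
and that the same bounds hold for $\partial_\sigma f_\sigma$ and $\partial_\sigma a_\sigma$.

The bounds involving only $f_\sigma$ are immediate from (15). For $a_\sigma$, expand $z^ja_\sigma^{(j)}$ by Leibniz's rule. Terms containing a derivative of $\psi$ are $O(\hbar^{-1})$. They are supported where $z\asymp\hbar$, and there $m\gtrsim\hbar^{-1}$. The remaining term is supported where $z\gtrsim\hbar$, and its size is

- $O(1)$ if $\gamma=1$;
- $O(1+z^{\gamma-2})$ if $\gamma>1$;
- $O\big((\hbar/z)^{1-\gamma}z^{-1}\big)$ if $\gamma<1$.

Each of these is $O(m)$, which proves (16).

For $y\in\{p,p_0,q\}$ define
$$D_\sigma(y)=\int yf_\sigma,\qquad\mathcal R_\sigma(y)=-\hbar^2\int y''f_\sigma''-\int yr_\sigma.$$
Since $y'(0)=0$, integration by parts gives
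$$\mathcal R_\sigma(y)=\hbar^2\int y'\psi f_\sigma'''-\hbar^{1+\beta}\int ya_\sigma-\int yr_\sigma.\tag{17}$$
By Lemma 7, $-D_\sigma(p)=\int\Phi f_\sigma'\gtrsim1$, and likewise for $p_0$. Together with (12), (16) and (17), this gives, for $y=p$ and $y=p_0$,
$$|D_\sigma(y)|\asymp1,\qquad|\partial_\sigma D_\sigma(y)|\lesssim1,\qquad|\mathcal R_\sigma(y)|+|\partial_\sigma\mathcal R_\sigma(y)|\lesssim\hbar^{1+\beta}.\tag{18}$$
Here $y$ is held fixed when differentiating in $\sigma$.

### 3.5. Proof of (a)

Apply Lemma 6 with $f=f_0$ to both $p_0$ and $p$. Using (10) and (18), we obtain
$$\omega_0^2-\Omega_0^2=\frac{\mathcal R_0(p_0)}{D_0(p_0)},\qquad\omega^2-\Omega_0^2=\frac{\mathcal R_0(p)}{D_0(p)}+O(\varepsilon).\tag{19}$$
By (13), the function $(\hbar/\varepsilon)q$ satisfies the bounds (12). Hence $|D_0(q)|\lesssim\varepsilon/\hbar$ and $|\mathcal R_0(q)|\lesssim\varepsilon\hbar^\beta$. By (18), the two quotients in (19) differ by $O(\varepsilon\hbar^\beta)$. Therefore
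$$|\omega^2-\omega_0^2|\lesssim\varepsilon.\tag{20}$$
Since
$$\frac{\omega}{\omega_0}=\frac{\Delta_n}{h^{2\gamma/(\gamma+2)}(e_{n+1}-e_n)},$$
this proves (a). ∎

### 3.6. Proof of (b)

We first use (20) to gain a factor $\hbar$ in the bound on integrals of $q$.

**Lemma 8.** *For $a\in C^4(0,\infty)$ we have $\left|\int qa\right|\lesssim\varepsilon\|a\|_*$.*

*Proof.* Assume $\|a\|_*=1$. Regard $a$ as a function of the coordinate $S$ associated with $\sigma_0$, and put
$$b(S)=\frac1{\omega_0}\int_0^1\sqrt S\,\sin\!\big(\omega_0(1-r)\sqrt S\big)\,a(r^2S)\,dr.$$
By (14), $\mathcal L_0=\pm\partial_t^2$ where $S=\pm t^2$. On each side of $S=0$ the formula is Duhamel's formula, so
$$4Q_0b''+2Q_0'b'+\omega_0^2b=a\qquad\text{on }(0,R+2],\tag{21}$$
where primes denote $z$-derivatives. The kernel is entire in $S$, so $\|b\|_{C^4[z_0,R+2]}\lesssim1$.

On $(0,z_0]$ we have $Q_0\asymp1$, and $Q_0'$ and $a$ are bounded in $L^1$. Gronwall's inequality gives $|b|+|b'|\lesssim1$ there. Also $|Q_0^{(j)}|\lesssim z^{\beta-j}$ for $j\ge1$, and $z^{\beta-1}\le m$. So (21) and its first two derivatives give successively
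$$|b^{(2+j)}(z)|\lesssim m(z)z^{-j}\qquad(j=0,1,2).\tag{22}$$
In particular $b'$ is absolutely continuous up to $0$.

Replace $b$ by its truncation. Then $(\mathcal L_0+\omega_0^2)b-a$ is bounded and supported in $[R+1,\infty)$. Its integral against $q$ is $O(\varepsilon)$ by (13). Subtracting the identities of Lemma 6 for $p$ and $p_0$ gives
$$\begin{aligned}\int q(\mathcal L_0+\omega_0^2)b={}&-\int p\,(\mathcal L-\mathcal L_0+\omega^2-\omega_0^2)b\\&-\big(\hbar^2q''(0)+4\lambda p(0)-4p_0(0)\big)b'(0)-\hbar^2\int q''b''.\end{aligned}$$
The first term on the right is $O(\varepsilon)$ by (10), (12), (20) and (22). The second is $O(\varepsilon)$ by (9) and (13).

For the third, write
$$\int q''b''=\int_0^{z_1}q''b''-q'(z_1)b''(z_1)+q(z_1)b'''(z_1)+\int_{z_1}^\infty qb''''.$$
By (13) and (22),
$$\hbar^2\left|\int q''b''\right|\lesssim\varepsilon\int_0^{z_1}m+\varepsilon\hbar\,m(z_1)+\varepsilon\int_{z_1}^{z_0}\frac\hbar z\,m+\hbar^2\int|q|\lesssim\varepsilon.$$
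The last step uses $z_1\asymp\hbar$ and $z_1m(z_1)\le\int_0^{z_1}m$. ∎

Lemma 8, together with (13), (16) and (17), gives
$$|D_0(q)|\lesssim\varepsilon,\qquad|\mathcal R_0(q)|\lesssim\varepsilon\hbar^{1+\beta}.$$
Now take $\sigma=(\lambda,\varepsilon)$. Then $Q_\sigma=Q$, and $|\sigma-\sigma_0|\lesssim\varepsilon$ by (9). Using (18),
$$|\Omega_\sigma-\Omega_0|+|D_\sigma(p)-D_0(p_0)|\lesssim\varepsilon,\qquad|\mathcal R_\sigma(p)-\mathcal R_0(p_0)|\lesssim\varepsilon\hbar^{1+\beta}.$$

Lemma 6 gives the exact formulas
$$\frac{\omega^2}{\Omega_\sigma^2}=1+\frac{\mathcal R_\sigma(p)}{\Omega_\sigma^2D_\sigma(p)},\qquad\frac{\omega_0^2}{\Omega_0^2}=1+\frac{\mathcal R_0(p_0)}{\Omega_0^2D_0(p_0)}.$$
Both sides are $\asymp1$. The second is $1+O(\hbar^{1+\beta})$, and the two differ by $O(\varepsilon\hbar^{1+\beta})$.

Finally, $h=\hbar\varepsilon^{1+\gamma/2}$, so undoing the scaling gives
$$\frac\omega{\Omega_\sigma}=\frac{\Delta_nT(\bar E_n)}{2\pi h},\qquad\frac{\omega_0}{\Omega_0}=\rho_n.$$
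Since $\varepsilon\asymp E_n^{1/\gamma}$ and $\hbar\asymp1/n$, this proves (b). ∎

## 4. Proof of Theorem 3

**(a)** For $j\ge1$ put $x_j=2^{-j}$. Choose $0<\ell_j\le x_j/4$ with $\sum_j2^j\ell_j/\varpi(\ell_j)<\infty$. Define
$$\tau_j(x)=(\ell_j-|x-x_j-\ell_j|)_+,\qquad V(x)=\Big(x-\sum_j\tau_j(x)\Big)^\gamma.$$
The $\tau_j$ have disjoint supports, $V$ is nondecreasing, and $V=x^\gamma W$ with
$$W=1+\sum_j\big((1-\tau_j/x)^\gamma-1\big)>0.$$
Over a distance $t$, the $j$-th summand varies by $O(2^j\min(t,\ell_j))$. Since $\varpi$ is concave and nondecreasing, $\min(t,\ell_j)\le\varpi(t)\ell_j/\varpi(\ell_j)$. So $W$ has the required modulus of continuity.

The potential equals $x_j^\gamma$ on $[x_j,x_j+\ell_j]$. Weyl's law states that
$$h\,\#\{n:E_n\le E\}\to\frac1\pi\int(E-V)_+^{1/2}\qquad(h\to0).$$
Hence the number $N$ of eigenvalues in $(x_j^\gamma,x_j^\gamma+s]$ satisfies $\liminf hN\ge\ell_j\sqrt s/\pi$.

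Suppose (1) holds, and fix $j$ with $x_j^\gamma<M$. Then $\limsup hN\le C_js$ for all small $s$. Letting $s\to0$ gives a contradiction.

**(b)** Define $\ell=\ell(h)$ by $\ell^2g(\ell)=h^2$. As $h\to0$, we have $\ell\to0$ and
$$\vartheta:=h\ell^{-3/2}=\sqrt{g(\ell)/\ell}\to0.$$
Let $\nu=\nu(h)$ be the lowest Dirichlet eigenvalue of $-h^2\partial_x^2+V$ on $(1,\infty)$, with normalized eigenfunction $\phi$. Min–max shows that $\nu$ is continuous in $h$ and that $0\le\nu-1\le(\pi^2+1)g(\ell)$. Thus $|V-\nu|\lesssim h^2/\ell^2$ on $[1,1+\ell]$, and (2) gives $|\phi'(1)|\lesssim\ell^{-3/2}$.

The number $k=\sqrt\nu/h$ is continuous in $h$ and tends to infinity. Choose a sequence $h\to0$ along which $\cos k(x-1)$ satisfies the boundary condition at $0$. Fix $\chi\in C_c^\infty(-1,1)$ equal to $1$ near $0$, and set
$$w_1=\begin{cases}\cos k(x-1),&x\le1,\\ \chi((x-1)/\ell),&x>1,\end{cases}\qquad w_2=\begin{cases}\phi'(1)k^{-1}\chi(x-1)\sin k(x-1),&x\le1,\\ \phi(x),&x>1.\end{cases}$$
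Both functions are $C^1$ at $x=1$ and lie in the domain of $P_h$. Direct computation gives
$$\|(P_h-\nu)w_i\|\lesssim h^2\ell^{-3/2}=h\vartheta\qquad(i=1,2).$$

Moreover $\|w_1\|_{L^2(1,\infty)}\lesssim\sqrt\ell$ and $\|w_2\|_{L^2(0,1)}\lesssim\vartheta$. So the Gram matrix of $w_1,w_2$ tends to $\operatorname{diag}(\frac12,1)$. By the spectral theorem, $P_h$ has at least two eigenvalues within $O(h\vartheta)=o(h)$ of $\nu$, and $\nu\to1$.

**(c)** Here $\gamma=1$. Fix $n$ and let $\kappa=h^{2/3}\to0$. Let $\phi_k$ be the normalized Dirichlet eigenfunctions of $-\partial_x^2+x$. For $g=x$ and $g=x^2$, multiplying the eigenvalue equation by $2g\phi_k'-g'\phi_k$ and integrating gives
$$\int\big(2g'(e_k-x)-g\big)\phi_k^2=0.$$
Hence $\int x\phi_k^2=\frac23e_k$ and $\int x^2\phi_k^2=\frac8{15}e_k^2$.

In the notation of §3.2, $(\lambda_n-\lambda_n^0)\int uu_0=\varepsilon\int z^2uu_0$ and $u\to u_0$ in $L^2$. The same holds for $v$. Therefore
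$$E_k=\kappa e_k+\tfrac8{15}\kappa^2e_k^2+o(\kappa^2)\qquad(k=n,n+1).$$
Also $T(E)=\arctan(2\sqrt E)=2\sqrt E\,\big(1-\frac43E+O(E^2)\big)$. Substitution gives
$$\frac{\Delta_n}{\kappa(e_{n+1}-e_n)}=1+\frac{16}{15}\kappa\bar e_n+o(\kappa),$$
$$\frac{\Delta_nT(\bar E_n)}{2\pi h\rho_n}=1+\frac{\kappa(e_{n+1}-e_n)^2}{15\,\bar e_n}+o(\kappa).$$
The two corrections are $\asymp E_n$ and $\asymp E_n/n^2$, with constants independent of $n$. These are the error terms of Theorem 2 for $\gamma=1$. ∎
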